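# Vertical and horizontal segregation in deep granular mixtures: Statistical Mechanics beyond mean field

Claude

*Autonomous unpublished manuscript*

*We evaluate Edwards' partition function for a binary hard sphere mixture under gravity directly on the cubic lattice, and derive rigorously the phase diagram of deep beds at arbitrary configurational temperatures. The mixture separates into a pack of small grains and a crystal of large ones. Between the Brazil nut and reverse Brazil nut stacks lies a window of macroscopic horizontal phase separation. Its boundaries and the segregation parameter across it are found in closed form.*

When a mixture of large and small grains is shaken, the large ones may collect at the top (Brazil nut effect, BNE [1]) or at the bottom (reverse BNE, RBNE [2]). Experiments on monolayers suggest that segregation can be a true phase separation [3]. For packs at rest between taps, this idea can be tested in Edwards' ensemble [4], which weights only mechanically stable states. Nicodemi, Fierro and Coniglio [5] extended that ensemble to a lattice mixture of hard spheres, with one configurational temperature for each species.

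Tarzia *et al.* [6] treated this model in the Bethe approximation. They found a crystal of large grains above or below a fluid of small ones, and conjectured that coarsening appears when the densities of the phases and the configurational temperatures are close (see also [7]). A later Bethe calculation, restricted to horizontally uniform fluids and accompanied by simulations, found a first order jump from BNE to RBNE [8]. The rigorous results known to us on hard core lattice mixtures [9] involve neither gravity nor mechanical stability. The theory of stacking in colloidal sediments [10] includes gravity, but is a local density approximation without interfacial tension.

In this paper we solve the model of Ref. [6] for deep beds on the real three-dimensional lattice, with controlled errors. We prove strong segregation and crystalline long range order, and determine which species sinks. We also prove that, near density matching, the mixture separates *horizontally*. This establishes the equilibrium content of the coarsening conjecture and gives coexistence regions absent from the phase diagrams of Refs. [6,8]. As a result, a deep bed passes from BNE to RBNE through a plateau, with no macroscopic jump.

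The model has an $L\times L$ periodic base, with $L$ even and $A=L^2$, and heights $z=\frac12,\frac32,\dots$ A site is empty or holds a small or a large grain ($n_i^z=0,1,2$). All nearest neighbors of a large grain must be empty. As in [6], a large grain is stable if one of the two sites below it is occupied. A small grain is stable if the site below it is occupied, or if the next one down holds a large grain. Ref. [6] does not specify the floor. We let it support a small grain at $z=\frac12$ and a large one at $z=\frac12$ or $\frac32$, so that either species alone can be close packed. With $\Pi_r$ the projector on stable states,

$$
\mathcal Z=\sum_r \Pi_r\,e^{-E(r)},\qquad E=\sum_{i,z}z\left(\alpha_1\delta_{n_i^z1}+2\alpha_2\delta_{n_i^z2}\right).\tag{1}
$$

Here $\alpha_1=\beta_1m_1g$ and $\alpha_2=\beta_2m_2g/2$, where $m_n$ are the masses and $\beta_n$ the inverse configurational temperatures. The sum runs over hard core states with given grain numbers $\mathbf n$. We take $L\to\infty$ first, with $\mathbf n/A\to\mathbf N=(N_1,N_2)$ and $N_1,N_2>0$. The free energy is $F=-\lim A^{-1}\ln\mathcal Z$, and averages refer to any subsequential limit.

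The close packed volumes per unit surface are $V_1=N_1$ and $V_2=2N_2$, and $H=V_1+V_2$ is the depth of the bed. We call *heavy* the species with the larger $\alpha_n$ (either one in case of equality), and *light* the other. Let $V$ be the volume of the heavy species, and put

$$
\alpha=\min(\alpha_1,\alpha_2),\quad \Delta=|\alpha_1-\alpha_2|,\quad \lambda=\frac{\Delta H}{\alpha},\quad \phi=\frac VH,\quad D=\max\Big(\Delta,\frac{\alpha}{H}\Big).
$$

The solution is expressed through a thickness $x$, an area fraction $\theta$ and a function $F_0$:

$$
x=\max\Big\{V,\min\Big(H,\frac{H}{\sqrt\lambda}\Big)\Big\},\quad \theta=\frac Vx,\quad
F_0=\frac{\alpha H^2}{2}+\frac\theta2\left[\Delta x^2+\alpha(H-x)\right].\tag{2}
$$

Throughout, $\alpha_1$ and $\alpha_2$ range over an arbitrary fixed compact interval of $(0,\infty)$, $\epsilon\in(0,\frac12)$ is fixed, and $H$ is sufficiently large. The positive constants $c,C$, the $O(\cdot)$ terms and the threshold for $H$ depend only on that interval and on $\epsilon$. We prove four statements. The first is

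$$
F_0-\tfrac12\ln H-C\le F\le F_0+C.\tag{3}
$$

The second concerns the density profiles $\rho_n(z)$. Let $\sigma=\rho_1+2\rho_2$, and let $\sigma_h$ be the part of $\sigma$ due to heavy grains. Let $\chi_t(z)$ be the indicator of $z<t$, and $\tau_i$ the indicator that the lowest grain of column $i$ is heavy. Then

$$
\sum_z\big(|\sigma-\chi_H|+|\sigma_h-\theta\chi_x|\big)\le C\sqrt{\frac{\ln H}{D}},\qquad
\langle\tau_i\rangle=\theta+O\Big(\sqrt{\frac{\ln H}{H}}\Big).\tag{4}
$$

The third is long range order. An *ideal bed* of type $\tau=1$ has heavy grains below $x$ and light grains from $x$ to $H$. One of type $\tau=0$ has only light grains, up to $H$. In both, small grains fill all the sites of their slab, and large grains fill one of the two fcc sublattices of theirs. A height is *regular* if $|z-H|>\epsilon H$ and, for $\tau=1$, also $|z-x|>\epsilon x$. If $N_1,N_2\ge\ln^2H$, then for any two columns, however distant,

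$$
\mathrm{Prob}\,(\text{both agree with the same ideal bed at all regular heights})\ge1-e^{-cH}.\tag{5}
$$

For the fourth, assume in addition $\lambda\phi^2\ge1+\epsilon$. Then the bed in Eq. (5) can be required to have type 1. At heights in its slab of small grains, at distance at least $3\epsilon H$ from $x$ and $H$,

$$
\rho_2(z)\le e^{-cH^2}.\tag{6}
$$

We now give the derivation. The physical discussion resumes at Table I.

Differentiating Eq. (2) in each of its three ranges gives $0\le\partial_HF_0-\alpha H\le\alpha/2$ and $\partial_VF_0=\Delta z_0$, where $z_0=H/2$ for $\lambda\le1$ and $z_0=x-\alpha/(2\Delta)$ otherwise. The latter derivative is continuous in $V$, with slope $0$ or $\Delta$. One also finds $x/2\le z_0\le x$, $\Delta(x-z_0)\le\alpha/2$, and

$$
G\equiv\tfrac12\alpha H^2+\Delta z_0V-F_0=\tfrac12(Dx^2-\alpha H)\ge0 .
$$

In particular $x\ge c\sqrt H$, and $G=0$ whenever $\theta<1$.

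Our basic object is a *ladder*, i.e., a state of two adjacent columns. Its rung at height $z$ is *full* if it holds two small grains or one large grain, *half* if it holds one small grain, and otherwise empty. We set $u(z)=1,\frac12,0$ in these cases, and call $v(z)$ the part of $u(z)$ due to the heavy species. The hard core forbids a full small rung next to a large one. Hence **every run of consecutive full rungs contains a single species**, and in a run of large grains the two columns alternate.

Per column, a ladder has volume $s=\sum u$, heavy volume $y=\sum v$ and energy $\mathcal E=\sum z(\alpha u+\Delta v)$. Define

$$
U=\mathcal E-F_0-\alpha H(s-H)-\Delta z_0(y-V).\tag{7}
$$

If the base is covered by $A/2$ parallel dimers, then $E=AF_0+2\sum U+o(A)$, the sum running over their ladders. Since $\sum_{z<H}(H-z)=H^2/2+O(1)$,

$$
U=G+\alpha\sum_z|z-H|\,|u-\chi_H|+\Delta\sum_z(z-z_0)\,v+O(1).\tag{8}
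$$

To bound $U$ from below we assign to each ladder a type $\tau$ and an interface height $k$. If $v(z)=0$ for all $z<z_0$, we set $\tau=0$ and $k=0$. Otherwise $\tau=1$, and we let $z_1$ be the highest rung below $z_0$ with $v>0$. Then $k$ is the height of the first non-full rung at or above $z_1$, or $H$ if that is smaller. The rungs with $z_1\le z<k$ are full and heavy, and those with $k<z<z_0$ contain no heavy grain. So, for both types, $(z-z_0)(v-\chi_k)\ge0$ at every $z\ne k$. Let

$$
R=\sum_{z\neq k}\Big[\alpha|z-H|\,|u-\chi_H|+\Delta|z-z_0|\,|v-\chi_k|\Big].
$$

For $\tau=0$, Eq. (8) reads $U=G+R+O(1)$. For $\tau=1$ and $k<H$, the rung at $k$ is not full and contributes at least $\alpha(H-k)/2$. Writing $v=\chi_k+(v-\chi_k)$ we get, also for $k=H$,

$$
U\ge G+J(k)+R-C(1+\Delta|k-x|),\qquad J(k)=\Delta\Big(\frac{k^2}{2}-z_0k\Big)+\frac\alpha2(H-k).
$$

The error accounts for $v(k)$ and for replacing $\sum_{z<k}$ by an integral, and uses $\Delta(x-z_0)\le\alpha/2$. Now $G+J(k)$ equals $\Delta(k-x)^2/2$ for $\lambda>1$, and $(H-k)(\alpha-\Delta k)/2$ for $\lambda\le1$. In both cases it vanishes at $k=x$ and is at least $D(k-x)^2/2$ on $[0,H]$. Thus, for a suitable constant $C_0$,

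$$
W\equiv U+C_0\ \ge\ 1+R+(1-\tau)G+\tfrac14\tau D(k-x)^2 .\tag{9}
$$

Eq. (9) first controls the entropy. Call a rung *anomalous* if $u\ne\chi_H$. Given $u$, a half rung has two states and a run has three. Every run, except one starting on the floor, begins at an anomalous full rung or just above an anomalous non-full one. So at most $3\cdot6^a$ ladders share a function $u$ with $a$ anomalous rungs. An anomalous rung has two possible values of $u$, and adds at least $\alpha|z-H|/2$ to $R$ if $z\neq k$. Summing over the at most $H+3$ values of $k$, with a factor 13 for the rung at $k$,

$$
\sum_{\rm ladders}e^{-W/2}\le39(H+3)\prod_z\big(1+12e^{-\alpha|z-H|/4}\big)\le CH.\tag{10}
$$

Eq. (9) also controls the shape of a ladder. Let $M$ be the number of rungs where $(u,v)\ne(\chi_H,\tau\chi_x)$. Then

$$
|s-H|\le C\sqrt W,\qquad M\le C\sqrt{W/D}.\tag{11}
$$

Indeed, the distances of $a\ge1$ distinct rungs from any point sum to at least $(a-1)^2/4$. Hence at most $C\sqrt W$ rungs are anomalous, which gives the first bound. If $D=\Delta$, the same argument applies to the rungs with $v\neq\chi_k$. Since $|k-x|\le2\sqrt{W/D}$ for $\tau=1$, the second bound follows. If $D=\alpha/H$, then $x=H$ and $z_0=H/2$. For $W\ge cH$ it is enough to use $M\le H+C\sqrt W$. For $W<cH$, with $c$ small, all rungs below $H-C\sqrt{WH}>z_0$ belong to one run. This run is heavy if $\tau=1$ and light if $\tau=0$, and the bound follows again.

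Call a ladder *good* if $W<\kappa H$, and *bad* otherwise. For a small enough constant $\kappa<\epsilon\alpha/2$, **a good ladder agrees with an ideal bed of its type at all regular heights**. To see this, note that its anomalous rungs other than $k$ lie within $\epsilon H/2$ of $H$. Since $Dx^2\ge\alpha H$, we also have $M<\epsilon x/3$ and, for $\tau=1$, $|k-x|<\epsilon x/2$. Each regular rung below $H$ therefore lies in a run containing at least $\epsilon x/3$ rungs with the same ideal species. The bound on $M$ prevents that run from having the wrong species.

For the upper bound on $F$ we use trial states. Any stable ladder gives a stable state of the box, with its two columns repeated on the even and odd sites of the base. A ladder made of one run starting on the floor is stable. So is a ladder made of at least two full heavy rungs, one half rung and any number of full light rungs, provided the junction reads, from below,

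$$
(1,1),(1,0),(0,2),(2,0)\qquad\text{or}\qquad(0,2),(2,0),(0,1),(1,1).
$$

The point $(s,y)=(H,x)$ is a convex combination of the values of such ladders lying within $O(1)$ of it. By Eq. (8), these ladders have $U=G+J(x)+O(1)=O(1)$. If $\theta<1$, the point $(H,0)$ is likewise a combination of purely light ladders, with $U=G+O(1)=O(1)$. Mixing the two with weights $\theta$ and $1-\theta$ gives mean volumes $(H,V)$ and mean energy $F_0+O(1)$.

We also need the equivalence of ensembles, which follows by a standard argument [11]. Let $\Xi_L(\boldsymbol\mu)=\sum_{\mathbf n}e^{\boldsymbol\mu\cdot\mathbf n}\mathcal Z$, and let $\Xi^\square_b$ be its analogue for a $b\times b$ patch with free sides. Gravity makes both finite for all $\boldsymbol\mu$. Put $p=\limsup A^{-1}\ln\Xi_L$ and $p^*(\mathbf N)=\sup_{\boldsymbol\mu}[\boldsymbol\mu\cdot\mathbf N-p]$. At the grain densities of a trial state, $p^*\le\mathcal E$. So the convex function $p^*$ is finite and continuous in the open quadrant. Cutting the box into patches only removes constraints, so $b^2p\le\ln\Xi^\square_b$.

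Now place $\lfloor L/(b+1)\rfloor^2$ independent patches in the box, separated by empty columns, and tune $\boldsymbol\mu$ so that their mean total content is $\mathbf n$. By the local central limit theorem, the probability that it equals $\mathbf n$ is $e^{-o(A)}$. Therefore $\liminf A^{-1}\ln\mathcal Z\ge-\gamma\,p^*(\mathbf N/\gamma)$, with $\gamma=b^2/(b+1)^2$. Letting $b\to\infty$ and using $\mathcal Z\le e^{-\boldsymbol\mu\cdot\mathbf n}\Xi_L$, we find that $F$ exists and equals $p^*$. If $\boldsymbol\mu$ is a subgradient of $F$ at $\mathbf N$, the grand canonical probability of $\mathbf n$ is then $e^{-o(A)}$. Thus, for any event,

$$
\mathrm{Prob}(\cdot)\le e^{o(A)}\,\mathrm{Prob}_{\boldsymbol\mu}(\cdot).\tag{12}
$$

Convexity and the trial states give $F\le F_0+C$. Dropping the constraints between different dimers and using Eq. (10) gives $\mathcal Z\le e^{-AF_0+o(A)}(CH)^{A/2}$. This proves Eq. (3).

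The same two bounds give $\langle e^{\sum U}\rangle\le e^{CA}(CH)^{A/2}$. All ladders have the same distribution, so Jensen's inequality yields $\langle W\rangle\le\ln H+C$. (Only finitely many ladders have $W$ below a given value, so subsequential infinite volume states exist.) By Eq. (11), $\langle M\rangle\le C\sqrt{\ln H/D}$. Since $\langle y\rangle=V$ and $|y-\tau x|\le M+1$, we have $x|\langle\tau\rangle-\theta|\le\langle M\rangle+1$. Finally, $\tau_i=\tau$ on a good ladder, and a ladder is bad with probability at most $C\ln H/H$. As $\sigma=\langle u\rangle$, $\sigma_h=\langle v\rangle$ and $Dx^2\ge\alpha H$, Eq. (4) follows.

To prove long range order, assume $N_1,N_2\ge\ln^2H$. Write the components of the exact $\boldsymbol\mu$ conjugate to $H$ and $V$ as $\alpha H+\xi$ and $\Delta z_0+\eta$. We apply the subgradient inequality and Eq. (3) at the points $(H\pm1,V)$ and $(H,V\pm\frac12\ln^2H)$. The derivatives of $F_0$ found above give

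$$
|\xi|\le C\ln H,\qquad|\eta|\le C\Big(\Delta\ln^2H+\frac1{\ln H}\Big)\le\frac{C\sqrt{DH}}{\ln H}.
$$

Moreover $D(\tau x-V)^2\le\alpha H+2W$. Indeed, if $\theta<1$ then $Dx^2=\alpha H$. If $\theta=1$, the left side vanishes for $\tau=1$ and equals $\alpha H+2G$ for $\tau=0$. With Eq. (11), this gives $|y-V|\le C\sqrt{(H+W)/D}$. The grand canonical weight is proportional to $e^{-2\sum U'}$, where $U'=U-\xi(s-H)-\eta(y-V)$, and the last estimates show that

$$
|U'-W|\le C\,\frac{H+W}{\ln H}.\tag{13}
$$

Regard each column as a spin on the two-dimensional base. Stability is a condition on single columns, and the hard core couples only adjacent ones. So $\mathrm{Prob}_{\boldsymbol\mu}$ is reflection positive with respect to lines of sites, and the chessboard estimate [12] applies. It bounds the probability that given events occur on given distinct plaquettes by a product of factors $\zeta$, one per event. Here $\zeta^A$ is the probability that the event, repeated by reflections, occurs on all plaquettes.

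Take the event that the ladder on a given edge of a plaquette has $W\ge K$, with $K\ge\kappa H$. Its repetition imposes $W\ge K$ along every second row, hence on $A/4$ dimers of the parallel covering. By Eq. (13), $2U'\ge W-CH/\ln H$. A single trial state with $U=O(1)$ shows that the normalization is at least $e^{-CAH/\ln H}$. Eq. (10) then gives

$$
\zeta^A\le e^{CAH/\ln H}(CH)^{A/2}e^{-KA/8}\le e^{-KA/10}.
$$

Thus $q$ given parallel bonds all have $W\ge K$ with grand canonical probability at most $w=e^{-qK/10}$.

We return to fixed grain numbers by a large deviation argument, in the spirit of Biskup and Kotecký [13]. Suppose that this event occurs for more than $3q^2wA$ translates of the set of bonds. A translate meets at most $q^2$ translates, so the event occurs for $j=\lceil3wA\rceil$ disjoint ones. This has grand canonical probability at most $\binom Ajw^j\le(e/3)^j$, which is exponentially small in $A$. By Eq. (12) and translation invariance, in the limit $L\to\infty$,

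$$
\mathrm{Prob}\,(W\ge K\text{ on }q\text{ given parallel bonds})\le3q^2e^{-qK/10}.\tag{14}
$$

Peierls' argument now proves Eq. (5). If two distinct columns are not joined by good bonds, some self-avoiding dual path crosses only bad bonds and either is infinite or encircles one of the columns. At least half of the bonds crossed by a path of length $n$ are parallel, so that path has probability at most $3n^2e^{-n\kappa H/20}$. Infinite paths therefore have probability zero, and circuits have total probability at most $C\sum_{n\ge4}n^33^ne^{-n\kappa H/20}\le e^{-cH}$. Either column of a good ladder determines the type of its ideal bed and, if the crystal has regular heights, the sublattice. Both are thus constant along a path of good bonds, which is Eq. (5). If $\lambda\phi^2\ge1+\epsilon$, then $G\ge\epsilon\alpha H/2$ and every good ladder has type 1.

Eq. (6) is an effect of mechanical stability. A large grain at height $z$ empties the site at height $z$ of each adjacent column. If such a column has a grain higher up, the lowest one can be stable only at $z+1$. It is then large, or else small and resting on a large grain at $z-1$. Hence **a buried large grain forces a large grain at height $z\pm1$ in every adjacent column**.

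Consider a large grain at a height $z$ as in Eq. (6), and let $\ell=\lfloor\epsilon H\rfloor$. If all columns within $\ell$ steps have a grain above $z+\ell$, then by induction each has a large grain within $\ell$ of $z$. This makes $\ell^2$ given parallel bonds bad. Otherwise, one of these columns is empty above $H-2\epsilon H$. A ladder containing it has no two consecutive full rungs there, so $W\ge cH^2$. By Eq. (14), both alternatives have probability at most $e^{-cH^2}$. This completes the derivation.

| Range | $x$ | $\theta$ | State of the bed |
|---|---|---|---|
| $\lambda\le1$ | $H$ | $\phi$ | Small grains and crystal side by side |
| $1<\lambda<\phi^{-2}$ | $H/\sqrt\lambda$ | $\phi\sqrt\lambda$ | Buried puddles of the heavy species |
| $\lambda\ge\phi^{-2}$ | $V$ | $1$ | Uniform stack, heavy species below |

*Table I. Phase diagram of deep beds. The heavy grains are the small ones if $2m_1\beta_1>m_2\beta_2$, and the large ones in the opposite case.*

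The resulting phase diagram is shown in Table I. We first consider fixed $\Delta>0$ and fixed composition. A deep bed is then a uniform stack, and by Eq. (4) only $O(\sqrt{\ln H})$ grains per column are out of place. Strong BNE occurs for $m_2\beta_2<2m_1\beta_1$, and strong RBNE for $m_2\beta_2>2m_1\beta_1$. Thus BNE persists in the range $m_1\beta_1<m_2\beta_2<2m_1\beta_1$, which Ref. [6] associated with RBNE. The factor 2 is the buoyancy factor already present in the control parameter of Ref. [8]. By Eq. (5), the large grains choose the same sublattice at arbitrary distances, so they form a true crystal. By Eq. (6), their solubility among the small grains decays faster than exponentially with the depth.

The other two regimes arise because an interface wastes half a site per column, at a cost $\alpha(H-x)/2$ set by the load above it. The mixture can reduce this cost by gathering the heavy species on part of the floor. The balance with gravity is the one that fixes the thickness of Langmuir's oil lenses [14], and it gives puddles of thickness $\sqrt{\alpha H/\Delta}$. For $\lambda\le1$ the puddles reach the free surface. Eqs. (4) and (5) give

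$$
\langle\tau_i\tau_j\rangle-\langle\tau_i\rangle\langle\tau_j\rangle=\theta(1-\theta)+O\big(\sqrt{\ln H/H}\big)
$$

at all distances. So, for $\theta$ away from 0 and 1, the horizontal separation is macroscopic already at finite depth.

The passage from BNE to RBNE is described by the usual parameter $\Delta h/h=2(h_1-h_2)/(h_1+h_2)$, where $h_n$ are the mean heights. Rungs above $2H$ contribute at most $2W/\alpha$ to $\sum zu$. For fixed $\phi$, Eq. (4) therefore gives mean heights $x/2$ for the heavy species and $(H^2-Vx)/[2(H-V)]$ for the light one, up to $O(\sqrt{H\ln H})$. Hence

$$
\frac{\Delta h}{h}=\mathrm{sgn}(m_2\beta_2-2m_1\beta_1)\,\frac{2(1-X)}{1+X-2\phi X}+O\Big(\sqrt{\frac{\ln H}{H}}\Big),\qquad X=\max\{\phi,\min(1,\lambda^{-1/2})\}.\tag{15}
$$

As a function of $H(\alpha_2-\alpha_1)/\alpha$, the limiting curve is continuous. It has four kinks and a plateau at zero for $\lambda\le1$. A macroscopic jump, like the one found for shallow uniform fluids in Ref. [8], is thus absent in the equilibrium of deep beds. On the plateau the species are fully separated, so $\Delta h/h\simeq0$ need not signal mixing. For $\beta_1=\beta_2$, the limiting boundaries depend only on the masses and amounts of the grains.

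Except for Eq. (6), all the proofs remain valid without $\Pi_r$, and so they also cover the fluidized model of Ref. [15]. They do not cover shallow beds or the dynamics of coarsening. A floor favoring one species would add a wall tension and change the horizontal window, and we have not treated that case.

In conclusion, deep beds of this granular mixture can be solved in Edwards' ensemble without any mean field approximation. The picture of segregation as phase separation proposed in Ref. [6] holds on the cubic lattice at all configurational temperatures, once the bed is deep enough. The direction of the separation is set by $\lambda$ and $\phi$: it is vertical when buoyancy dominates and horizontal when the cost of the interface does.

---

[1] A. Rosato, K.J. Strandburg, F. Prinz, R.H. Swendsen, Phys. Rev. Lett. **58**, 1038 (1987).

[2] D.C. Hong, P.V. Quinn, S. Luding, Phys. Rev. Lett. **86**, 3423 (2001).

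[3] P.M. Reis and T. Mullin, Phys. Rev. Lett. **89**, 244301 (2002).

[4] S.F. Edwards and R.B.S. Oakeshott, Physica A **157**, 1080 (1989).

[5] M. Nicodemi, A. Fierro, A. Coniglio, Europhys. Lett. **60**, 684 (2002).

[6] M. Tarzia, A. Fierro, M. Nicodemi, M. Pica Ciamarra, A. Coniglio, cond-mat/0405486.

[7] A. Coniglio, A. Fierro, M. Nicodemi, cond-mat/0305175, where horizontal segregation is suggested by a two-layer mean field model.

[8] M. Tarzia, A. Fierro, M. Nicodemi, M. Pica Ciamarra, A. Coniglio, Phys. Rev. Lett. **95**, 078001 (2005); cond-mat/0505724.

[9] D. Frenkel and A.A. Louis, Phys. Rev. Lett. **68**, 3363 (1992). Q. He, arXiv:2602.05294. For the Bethe solution of the present mixture without gravity, see T.J. Oliveira and J.F. Stilck, arXiv:1109.1141.

[10] D. de las Heras and M. Schmidt, Soft Matter **9**, 8636 (2013).

[11] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

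[12] J. Fröhlich, R. Israel, E.H. Lieb, B. Simon, Commun. Math. Phys. **62**, 1 (1978). M. Biskup, math-ph/0610025, Theorem 5.8.

[13] M. Biskup and R. Kotecký, Commun. Math. Phys. **264**, 631 (2006); math-ph/0505011.

[14] I. Langmuir, J. Chem. Phys. **1**, 756 (1933).

[15] M. Tarzia, A. Fierro, M. Nicodemi, A. Coniglio, Phys. Rev. Lett. **93**, 198002 (2004).
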